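\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand\GL{{\operatorname{GL}}}
\newcommand\SL{{\operatorname{SL}}}
\newcommand\vmin{{v_{\operatorname{min}}}}
\newcommand\z{{\mathbf{z}}}
\newcommand\A{{\mathcal{A}}}

\title{Intertwining operators and products of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\sigma(u,v,w)$ be the matrix coefficient of the intertwining operator
$\A_v$ of an unramified principal series between the Iwahori fixed vectors
attached to the Bruhat intervals $[u,w_0]$ and $[1,w]$. Bump and Chetard
showed that for fixed $u$ and $w$ there is a least $v$ for which it is
nonzero, and that its value there is $q^{-\ell(v)}$ times the Poincar\'e
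polynomial of $[u,wv]$. We give a short proof of their theorem. All of the
combinatorics, including the existence of their ``mixed meet,'' comes from
one elementary lemma on the product of two lower Bruhat intervals. The only
integral to be computed is in rank one.
\end{abstract}
\maketitle

\section{Introduction}

Since Casselman's proof~\cite{Casselman} of the Macdonald formula, it has
been useful to know how the intertwining operators
$\A_v:V_\z\to V_{v\z}$ of the unramified principal series act on Iwahori
fixed vectors. Here the group is split and reductive over a nonarchimedean
local field with residue cardinality $q$, the element $v$ lies in the Weyl
group $W$, and $\z$ is a point of the dual torus. An Iwahori fixed vector
amounts to a function on $W$. Let $\psi_u^\z$ be the vector of $V_\z$ given
by the characteristic function of the Bruhat interval $[u,w_0]$, where
$w_0$ is the longest element. Let $\hat\psi_w^\z$ be the vector of the
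contragredient given by the characteristic function of $[1,w]$. Bump and
Chetard~\cite{BC} introduced the matrix coefficients
\[
  \sigma(u,v,w)=\langle \A_v\psi_u^\z,\hat\psi_w^{v\z}\rangle .
\]
Section~\ref{sec:padic} has the precise definitions, and points out an
inverse that is needed in them.

Two cases are familiar. For $v=1$ one gets the Poincar\'e polynomial
$\sum_{x\in[u,w]}q^{\ell(x)}$. For $w=1$ one gets the numbers
$(\A_v\psi_u)(1)$ of Bump and Nakasuji, who showed in
\cite[Section~3]{BN} that these vanish unless $v\geqslant u$ and equal $1$
when $v=u$.

The general statement involves the weak order as well as the Bruhat order
$\leqslant$. Write $c\leqslant_R u$ when
$\ell(u)=\ell(c)+\ell(c^{-1}u)$. Among the elements $c$ with
$c\leqslant_R u$ and $c\leqslant w$ there is a greatest one $m$ for the
Bruhat order, called the \textit{mixed meet} of $u$ and $w$ in~\cite{BC}.
We prove its existence in Theorem~\ref{thm:meet}. Put
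$\vmin=\vmin(u,w)=m^{-1}u$. Our aim is a short proof of the main result
of~\cite{BC}.

\begin{theorem}[Bump and Chetard]
\label{thm:main}
Let $u,v,w\in W$. If $v\not\geqslant\vmin(u,w)$ then $\sigma(u,v,w)=0$.
For $v=\vmin(u,w)$,
\[
  \sigma(u,v,w)=q^{-\ell(v)}\sum_{x\in[u,wv]}q^{\ell(x)},
\]
and this is a nonzero polynomial in $q$ that does not depend on $\z$.
\end{theorem}

The only earlier proof that we know is the original one. It develops the
raising and lowering actions of the Demazure monoid on $W$, transfers
$\A_v$ to the Hecke algebra, and expands it in the deformed $R$-polynomials
of~\cite{BNKL}. It then studies supports and divisibility for products in
the Hecke algebra. Finally it identifies the interval $[u,wv]$ by an
ascending and a descending induction along a ``ladder'' of Bruhat
inequalities \cite[Proposition~12]{BC}.

We use instead a single fact, Lemma~\ref{lem:product}: the set of products
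$[1,y][1,v]$ is an interval $[1,yb]$, where $b$ is the greatest element
$\leqslant v$ with $\ell(yb)=\ell(y)+\ell(b)$. Translated by $w_0$, this
lemma gives both the mixed meet and the implication
\begin{equation}
\label{eq:key}
  y\leqslant w\quad\text{and}\quad yb\geqslant u
  \qquad\Longrightarrow\qquad b\geqslant\vmin(u,w).
\end{equation}
When $v=\vmin$, this implication discards every term but the leading one in
the expansion of $\A_v$ along a reduced word. The main simplification is to
apply \eqref{eq:key} a second time, to the top element $yb$ of
$[1,y][1,v]$. That produces the interval $[u,wv]$ and the required
additivity of lengths at once, with no ladder.

The ingredients are known. The element $yb$ is the Demazure product of $y$
and $v$; for its relation to $[1,y][1,v]$ see He~\cite[Lemma~1]{He}, Buch
and Mihalcea~\cite[Proposition~3.1]{BM}, and Kenney~\cite{Kenney}. The use
of $w_0$, the cancellation step in Lemma~\ref{lem:product}, and the
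discarding of terms by \eqref{eq:key} all have counterparts in~\cite{BC}
(Theorem~2, Proposition~6, and Lemmas~6 and~7 there). Gaetz and
Gao~\cite[Section~3]{GG} have recently proved that mixed meets exist in all
Coxeter groups, and they observe that the finite case is already in Hivert,
Schilling and Thi\'ery~\cite[Corollary~4.17]{HST}. None of these results is
assumed below. We rely only on the subword property, the symmetries of the
Bruhat order, and the standard facts on the principal series stated at the
start of Section~\ref{sec:padic}.

\section{Products of Bruhat intervals and the mixed meet}

In this section $W$ is any finite Coxeter group. For $X,Y\subseteq W$ we
write $XY=\{xy\mid x\in X,\ y\in Y\}$. A product $xy$ is \textit{reduced}
if $\ell(xy)=\ell(x)+\ell(y)$. The subword property
\cite[Theorem~5.10]{Humphreys} says that for any reduced word
$v=s_1\cdots s_k$,
\begin{equation}
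\label{eq:subword}
  [1,v]=\{1,s_1\}\{1,s_2\}\cdots\{1,s_k\}.
\end{equation}
Inversion preserves length and the Bruhat order, while $x\mapsto w_0x$
reverses the order and satisfies $\ell(w_0x)=\ell(w_0)-\ell(x)$; see
\cite[Chapter~2]{BB}.

\begin{lemma}
\label{lem:product}
Let $y,v\in W$. Among the elements $c\leqslant v$ such that $yc$ is reduced
there is a greatest one $b$, and
\[
  [1,y][1,v]=[1,yb].
\]
\end{lemma}

\begin{proof}
Let $s$ be a simple reflection. If $xs>x$ then $[1,x]\{1,s\}=[1,xs]$ by
\eqref{eq:subword}. If $xs<x$ then $[1,x]=[1,xs]\{1,s\}$, so
$[1,x]\{1,s\}=[1,x]$. Now multiply $[1,y]$ by the factors $\{1,s_i\}$ of
$[1,v]$ in turn. At each step we have a lower interval, whose top element
either stays fixed or is multiplied by $s_i$ and gains one in length. We
end with $[1,yb]$, where $b\leqslant v$ and $yb$ is reduced.

Suppose also that $c\leqslant v$ and $yc$ is reduced. Then
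$yc\leqslant yb$, and we obtain $c\leqslant b$ by cancelling the letters of
a reduced word for $y$ one at a time. Indeed, if $x<sx$, $x'<sx'$ and
$sx\leqslant sx'$, then $sx\in\{1,s\}[1,x']$ by \eqref{eq:subword}, so
either $x\leqslant x'$ or $x<sx\leqslant x'$.
\end{proof}

\begin{theorem}
\label{thm:meet}
Any $u,w\in W$ have a mixed meet $m$, and \eqref{eq:key} holds for all
$y,b\in W$.
\end{theorem}

\begin{proof}
Since $\ell(w_0u^{-1}c)-\ell(w_0u^{-1})=\ell(u)-\ell(c^{-1}u)$, the product
of $w_0u^{-1}$ and $c$ is reduced exactly when $c\leqslant_R u$. So
Lemma~\ref{lem:product}, applied to $w_0u^{-1}$ and $w$, says that $m$
exists and that $[1,w_0u^{-1}][1,w]=[1,w_0u^{-1}m]$. Multiplying on the
left by $w_0$ and then inverting gives
\[
  [1,w^{-1}]\,[u,w_0]=[m^{-1}u,w_0].
\]
If $y\leqslant w$ and $yb\geqslant u$, then $b=y^{-1}(yb)$ belongs to the
left side, so $b\geqslant m^{-1}u$.
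\end{proof}

\section{Intertwining integrals on Iwahori fixed vectors}
\label{sec:padic}

We first fix notation and recall standard facts, for which
see~\cite{Casselman}. Let $F$ be a nonarchimedean local field with integers
$\mathfrak{o}$, maximal ideal $\mathfrak{p}=\varpi\mathfrak{o}$ and residue
field $\mathbb{F}_q$. Let $G$ be a split reductive group over $F$, with
opposite Borel subgroups $B=TN$ and $TN_-$. Put $K=G(\mathfrak{o})$, and
let $J\subset K$ be the Iwahori subgroup of elements that reduce into
$B(\mathbb{F}_q)$. Weyl group elements are represented in $K$. A point $\z$
of the dual torus defines an unramified character $\chi_\z$ of $T(F)$ by
$\chi_\z(\lambda(\varpi))=\z^\lambda$ for cocharacters $\lambda$. With
$\delta$ the modular character of $B(F)$, the space $V_\z$ consists of the
locally constant functions on $G(F)$ with
$f(pg)=(\delta^{1/2}\chi_\z)(p)f(g)$ for $p\in B(F)$. Its contragredient is
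$V_{\z^{-1}}$, under the pairing
$\langle f,f'\rangle=\int_Kf(k)f'(k)\,dk$, where $J$ has volume~$1$.

The group $G(F)$ is the disjoint union of the sets $B(F)y^{-1}J$ for
$y\in W$. A $J$-fixed vector $f$ is determined by the values
\[
  f[y]=f(y^{-1}),\qquad y\in W,
\]
which may be prescribed freely. We define $\psi_u^\z\in V_\z^J$ and
$\hat\psi_w^\z\in V_{\z^{-1}}^J$ by taking $y\mapsto f[y]$ to be the
characteristic function of $[u,w_0]$ and of $[1,w]$, respectively. The
double cosets $Jy^{-1}J$ partition $K$ and have volume $q^{\ell(y)}$, and a
$J$-fixed vector is constant on each. Hence
\begin{equation}
\label{eq:pairing}
  \langle f,\hat\psi_w^\z\rangle=\sum_{y\leqslant w}q^{\ell(y)}f[y],
  \qquad f\in V_\z^J.
\end{equation}

The intertwining operator is
\[
  (\A_vf)(g)=\int_{(N\cap vN_-v^{-1})(F)}f(v^{-1}ng)\,dn,
\]
where the $\mathfrak{o}$-points of the domain have volume $1$. We may assume
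that $|\z^{\alpha^\vee}|<1$ for all positive roots $\alpha$, since other
$\z$ are reached by meromorphic continuation. Then the integral converges
absolutely. For a reduced word $v=s_1\cdots s_k$ it factors as
$\A_v=\A_{s_1}\cdots\A_{s_k}$, and each factor is again a convergent
integral.

The next lemma is Casselman's rank one formula
\cite[Theorem~3.4]{Casselman}. We repeat the computation so that the
conventions can be checked.

\begin{lemma}
\label{lem:rankone}
Let $s$ be the reflection in a simple root $\alpha$, and let $\z$ be any
parameter for which $\zeta=\z^{\alpha^\vee}$ satisfies $|\zeta|<1$. Let
$f\in V_\z^J$ and $y\in W$. Put $e=0$ if $ys>y$ and $e=1$ if $ys<y$. Then
\begin{equation}
\label{eq:rankone}
  (\A_sf)[y]=q^{-e}f[ys]+\frac{(1-q^{-1})\,\zeta^{1-e}}{1-\zeta}\,f[y].
\end{equation}
\end{lemma}

\begin{proof}
Let $x_{\pm\alpha}$ parametrize the root subgroups. We must integrate
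$f(s^{-1}x_\alpha(t)y^{-1})$ over $t\in F$. The root $y\alpha$ is positive
exactly when $e=0$. So if $t\in\mathfrak{p}^e$ then
$yx_\alpha(t)y^{-1}\in J$ and the integrand is $f[ys]$, which gives the
first term. If $t\notin\mathfrak{p}^e$ then
$yx_{-\alpha}(t^{-1})y^{-1}\in J$, and the identity
\[
  \begin{pmatrix}0&-1\\1&0\end{pmatrix}
  \begin{pmatrix}1&t\\0&1\end{pmatrix}
  =\begin{pmatrix}t^{-1}&-1\\0&t\end{pmatrix}
  \begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\]
in $\SL(2)$ shows that the integrand is $q^{-n}\zeta^nf[y]$ on the set
$|t|=q^n$. This set has volume $q^n(1-q^{-1})$, and summing over
$n\geqslant1-e$ gives the second term.
\end{proof}

\begin{proposition}
\label{prop:expand}
There are rational functions $a_v(y,b)$ of $\z$, with $a_v(y,v)=1$ whenever
$yv$ is reduced, such that
\begin{equation}
\label{eq:sigma}
  \sigma(u,v,w)=
  \sum_{\substack{y\leqslant w,\ b\leqslant v\\ yb\geqslant u}}
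  q^{\ell(y)}a_v(y,b).
\end{equation}
\end{proposition}

\begin{proof}
Take a reduced word $v=s_1\cdots s_k$ and expand
$(\A_{s_1}\cdots\A_{s_k}f)[y]$ by \eqref{eq:rankone}, starting with
$\A_{s_1}$. At the $i$-th step the argument is either left alone or
multiplied on the right by $s_i$. Collecting the subwords with the same
product $b$, we get from \eqref{eq:subword} an expansion
\[
  (\A_vf)[y]=\sum_{b\leqslant v}a_v(y,b)\,f[yb].
\]
Only the whole word has product $v$. If $yv$ is reduced then each of its
steps has $e=0$, so $a_v(y,v)=1$. Now take $f=\psi_u^\z$ and apply
\eqref{eq:pairing} to $\A_vf\in V_{v\z}^J$.
\end{proof}

\noindent\textit{Remark on the indexing.}
In~\cite{BC} the basis vector indexed by $y$ is described as supported on
$B(F)yJ$. However, the calculation of $\sigma$ in the proof of Theorem~5
there sends it to the characteristic function of $JyJ$ under
$g\mapsto g^{-1}$, so the support actually used is $B(F)y^{-1}J$, as here.
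The two conventions differ only by relabelling $\sigma(u,v,w)$ as
$\sigma(u^{-1},v,w^{-1})$. Theorem~\ref{thm:main} as stated requires the
inverse: without it, the coefficient for $\GL(3)$ with $u=v=s_1s_2$ and
$w=1$ would be $0$ instead of~$1$.

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:key}, every term of \eqref{eq:sigma} has
$\vmin\leqslant b\leqslant v$. So the sum is empty unless
$v\geqslant\vmin$.

Now let $v=\vmin$. Then \eqref{eq:key} gives
\begin{equation}
\label{eq:rigid}
  y\leqslant w,\quad b\leqslant v,\quad yb\geqslant u
  \qquad\Longrightarrow\qquad b=v.
\end{equation}
With $Y=\{y\leqslant w\mid yv\geqslant u\}$, formula \eqref{eq:sigma}
therefore becomes
\[
  \sigma(u,v,w)=\sum_{y\in Y}q^{\ell(y)}a_v(y,v).
\]

Suppose that $y\leqslant w$ and that $[1,y][1,v]$ contains an element
$\geqslant u$. Then its top element $yb$, given by Lemma~\ref{lem:product},
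is also $\geqslant u$, so $b=v$ by \eqref{eq:rigid}. Thus
\begin{equation}
\label{eq:top}
  yv\ \text{is reduced}\qquad\text{and}\qquad [1,y][1,v]=[1,yv].
\end{equation}
This applies to each $y\in Y$, and shows that $a_v(y,v)=1$ and
$\ell(y)=\ell(yv)-\ell(v)$. It also applies to $y=w$, because $u=mv$ with
$m\leqslant w$. Hence $[u,wv]$ is the set of elements $\geqslant u$ in
$[1,w][1,v]$, and by \eqref{eq:rigid} this set is $Yv$. Therefore
\[
  \sigma(u,v,w)=\sum_{y\in Y}q^{\ell(y)}
  =q^{-\ell(v)}\sum_{x\in[u,wv]}q^{\ell(x)}.
\]
The middle expression is a polynomial in $q$ that does not involve $\z$,
and it is nonzero because $m\in Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti.
\textit{Combinatorics of Coxeter groups}.
Graduate Texts in Mathematics 231. Springer, New York, 2005.

\bibitem{BM}
A.~S. Buch and L.~C. Mihalcea.
Curve neighborhoods of Schubert varieties.
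\textit{J. Differential Geom.}, 99:255--283, 2015. arXiv:1303.6013.

\bibitem{BC}
D.~Bump and B.~Chetard.
Matrix coefficients of intertwining operators and the Bruhat order, 2021.
arXiv:2105.13075.

\bibitem{BN}
D.~Bump and M.~Nakasuji.
Casselman's basis of Iwahori vectors and the Bruhat order.
\textit{Canad. J. Math.}, 63:1238--1253, 2011. arXiv:1002.2996.

\bibitem{BNKL}
D.~Bump and M.~Nakasuji.
Casselman's basis of Iwahori vectors and Kazhdan--Lusztig polynomials.
\textit{Canad. J. Math.}, 71:1351--1366, 2019.

\bibitem{Casselman}
W.~Casselman.
The unramified principal series of $p$-adic groups. I. The spherical
function.
\textit{Compositio Math.}, 40(3):387--406, 1980.

\bibitem{GG}
C.~Gaetz and Y.~Gao.
Separable elements and Bruhat orders, 2026. arXiv:2610.22857.

\bibitem{He}
X.~He.
A subalgebra of $0$-Hecke algebra.
\textit{J. Algebra}, 322:4030--4039, 2009. arXiv:0904.1786.

\bibitem{HST}
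F.~Hivert, A.~Schilling, and N.~M. Thi\'ery.
The biHecke monoid of a finite Coxeter group and its representations.
\textit{Algebra Number Theory}, 7:595--671, 2013.

\bibitem{Humphreys}
J.~E. Humphreys.
\textit{Reflection groups and Coxeter groups}.
Cambridge Studies in Advanced Mathematics 29. Cambridge University Press,
1990.

\bibitem{Kenney}
T.~Kenney.
Coxeter groups, Coxeter monoids and the Bruhat order.
\textit{J. Algebraic Combin.}, 39:719--731, 2014.

\end{thebibliography}
\end{document}
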